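# An exchange argument for the tropical theta formula and the phase space volume of the periodic $A^{(1)}_n$ soliton cellular automaton

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the two main theorems of Kuniba and Takagi on the periodic $A^{(1)}_n$ soliton cellular automaton. The volume formula for a level set follows from one stabilizer computation. The tropical Riemann theta formula follows from an exchange lemma, which replaces the KP hierarchy, the Hirota equation and the vertex operators behind the known proof. We then prove the linearization conjecture under which the volume formula was stated, so that the formula holds unconditionally.

## 1 Introduction

### 1.1 Background

The automaton studied by Kuniba and Takagi [KT] is a higher rank periodic box-ball system with commuting time evolutions $T^{(a)}_l$. Their paper has two main theorems.

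The first [KT, Theorem 3.1] identifies the size of a level set with a Bethe ansatz formula from [KN], by cutting the level set into tori. It assumes a linearization conjecture.

The second [KT, Theorem 4.2] expresses a highest path through a tropical Riemann theta function. It rests on the formula of Kuniba, Sakamoto and Yamada [KSY] for the Kerov–Kirillov–Reshetikhin (KKR) bijection in terms of a tropical tau function.

We prove both theorems, including the formula of [KSY] for the paths concerned. The only outside fact these proofs use is that the KKR algorithm is a bijection. We then prove the conjecture.

### 1.2 A quick exposition

The tau function $\tau_{k,d}$ is, up to sign, the minimum of a quadratic cost over the subsets of a rigged configuration. The KKR algorithm shortens strings one at a time. If shortening a string changes the cost of a subset, then that string can be dropped or exchanged for a neighbor in length at no loss. So the minimum never changes. Once the path has been cut back to length $k$, the full set of strings is optimal and $\tau_{k,d}$ is explicit.

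**Example 1.1.** The path $11213122$ has the strings $(1,2;1)$, $(1,1;2)$, $(1,1;1)$, $(2,1;0)$, written as (color, length; rigging). Minimizing over the 16 subsets gives $(\tau_{7,1},\tau_{7,2},\tau_{7,3})=(6,8,9)$. One KKR step turns the first string into $(1,1;2)$ and preserves these values. The full set is now optimal for all three. The differences $8-6$ and $9-8$ count the letters $2$ and $3$ in $1121312$.

### 1.3 Related works

1. The only earlier proof of the tau formula known to us is that of [KSY], surveyed in [S3]. It ultradiscretizes a KP tau function, derives a Hirota equation, and compares with a corner transfer matrix energy. The boundary condition is then settled by induction on the rank, using the vertex operator form of the KKR map [KOSTY, S1]. That $\tau_{k,d}$ depends only on the first $k$ letters is a consequence there. We prove it directly and deduce the formula.

2. The passage from tau to theta by repeating a path is due to [KS] for $n=1$ and to [KT] in general. Lemma 2.1 is known [KT, Lemma 4.1], and we include a proof. The tori go back to Takagi [T]. Section 3 merges his decomposition and the counting lemmas of [KT] into one argument.

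3. Linearization is known on the infinite lattice [KOSTY] and, in the periodic case, for $n=1$ [KTT]. The idea of finding a periodic carrier for a highest path by concatenation and $R$-invariance is from [KT, Appendix D]. We know of no earlier proof of the periodic linearization for $n\ge2$.

### 1.4 Contents of paper

Section 2 fixes notation. Sections 3 and 4 prove the two theorems and are independent of each other. Section 5 and Appendix A remove the conjectural hypothesis. Only that part uses further results from the literature, which are stated in Section 5.1. We do not treat the additional conjectures of [KT, Section 3.7] on the dynamics with vanishing vacancy numbers.

## 2 Periodic $A^{(1)}_n$ soliton cellular automaton

### 2.1 Definition of dynamics

Let $B^{a,l}$ be the set of $a\times l$ semistandard tableaux on the letters $1,\dots,n+1$, where $1\le a\le n$ and $l\ge1$. For $v\in B^{a,l}$ and a letter $c$, the combinatorial $R$-matrix $v\otimes c\simeq c'\otimes v'$ is defined by equating the column insertion $c\to v$ with the row insertion $v'\leftarrow c'$. The local energy $H(v\otimes c)$ is $0$ if the new box lies in the first row, and $1$ otherwise.

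A *path* is a word $p=b_1\cdots b_L$. It is *dominant* if $\#(1)\ge\dots\ge\#(n+1)$, and *highest* if all its prefixes are dominant. Moving a carrier $v$ through $p$ gives $v\otimes p\simeq p'\otimes v'$ and $L$ local energies, with sum $E(v;p)$. The carrier is *periodic* if $v'=v$.

Suppose that $B^{a,l}$ contains a periodic carrier, and that $p'$ and the local energies do not depend on which one is used. Then we set $T^{(a)}_l(p)=p'$ and $E^{(a)}_l(p)=E(v;p)$. The path is *evolvable* if this holds for all $a,l$.

### 2.2 Rigged configuration

A *type* is a pair $(a,l)$ of a color $1\le a\le n$ and a length $l\ge1$. A *string* $s$ is a type $(a_s,l_s)$ with an integer rigging $r_s$. Sets of strings may contain repetitions. With $C$ the Cartan matrix of $A_n$, put
$$\langle s,t\rangle=C_{a_sa_t}\min(l_s,l_t),\qquad h^{(a)}_l(s)=\delta_{a a_s}\min(l,l_s),\qquad h^{(n+1)}_\infty=0 .$$
These are extended linearly, and they vanish at length $0$. Let $c_{a,j}$ count the strings of color $a$ and length at least $j$ in $S$, with $c_{0,j}=c_{n+1,j}=0$. Then
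$$\langle S,S\rangle=\sum_{j\ge1}\sum_{a=0}^n(c_{a,j}-c_{a+1,j})^2 .\tag{2.1}$$
In particular the form is positive semidefinite.

The *vacancy number* of a finite set $R$ of strings is
$$P(t)=W(t)-\langle R,t\rangle,\qquad W=Lh^{(1)}_1 .$$
We call $R$ a *rigged configuration* if $0\le r_s\le P(s)$ for all $s\in R$. The difference $P(s)-r_s$ is the *corigging*, and $s$ is *singular* if it is zero.

The signs in the Cartan matrix give the following property.

> **(C)** Let $\omega(a,l)$ be concave and nondecreasing in $l\ge 0$, and let $K$ be a finite set of strings. Then $l\mapsto\omega(a,l)-\langle K,(a,l)\rangle$ is concave at each $l\ge1$ that is not the length of a color $a$ string of $K$. It is nondecreasing from the largest such length on, or everywhere if there is none.

Hence a rigged configuration has $P\ge0$ on all types.

The multiset $\mu$ of types of a rigged configuration is its *configuration*. We write $P_\mu$ for its vacancy number and $|\mu^{(a)}|=h^{(a)}_\infty(\mu)$. Its distinct types are labelled $i=1,\dots,g$, with multiplicities $m_i$ and vacancy numbers $P_i$. The *level set* is
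$$\mathcal P(\mu)=\{p:\ p\text{ dominant and evolvable},\ E^{(a)}_l(p)=h^{(a)}_l(\mu)\text{ for all }a,l\}.$$
As in [KT], the dynamics is studied under the condition
$$P_i\ge1\qquad(1\le i\le g).\tag{2.2}$$

### 2.3 KKR bijection

The KKR map $\phi$ is a bijection from highest paths to rigged configurations [KKR, KR]. Its inverse reads the path from the right.

Put $\ell_0=1$. For $a=1,2,\dots$, choose a shortest singular string of color $a$ with length $\ell_a\ge\ell_{a-1}$. The last letter is the first color $d$ for which no such string exists, with $d=n+1$ if all $n$ choices succeed. Shorten the chosen strings by one, delete empty ones, and make the shortened ones singular for the new configuration and length $L-1$. Thus $|\mu^{(a)}|$ is the number of letters greater than $a$.

We use this step in a sequential form. Call a string *excessive* if $r_s>P(s)$.

> First replace $L$ by $L-1$. Then, for $a=1,2,\dots$, stop if color $a$ has no excessive string. Otherwise replace a shortest one, of length $\ell$, by a string of length $\ell-1$ and rigging $P(a,\ell-1)$, and update $P$.

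This is the same rule. When color $a$ is reached, $P(a,l)$ has dropped by one exactly for $l\ge\ell_{a-1}$. So the excessive strings are the formerly singular ones of those lengths, and each exceeds by exactly one. Also, the remaining moves of the step do not change $P(a,\ell_a-1)$.

**Lemma 2.1.** *Let $Y$ and $q$ be highest, and let $P_Y$ be the vacancy number of $\phi(Y)$. Then $\phi(Yq)$ is the union of $\phi(Y)$ and of $\phi(q)$ with each rigging $r_s$ increased by $P_Y(s)$.*

*Proof.* Vacancy numbers add and are nonnegative, so the union is a rigged configuration. Run the algorithm on it, and let $P'$ be the current vacancy number of the part coming from $q$. It suffices to show that the string chosen at color $a$ can always be taken from that part.

A string $t$ of $\phi(Y)$ is excessive only if $P'(t)<0$. At this stage $P'(a,\cdot)\ge-1$, so $P'(a,\cdot)$ fails to be concave at the least $l$ with $P'(a,l)=-1$. By (C), the part coming from $q$ has a string of type $(a,l)$. This string is excessive and is not longer than $t$. ∎

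## 3 Bethe ansatz formula from size and number of connected components

Assume (2.2). Let $\tilde{\mathcal J}(\mu)$ be the set of integer arrays $\mathbf r=(r_{i,\alpha})_{1\le i\le g,\ \alpha\in\mathbb Z}$ with
$$r_{i,\alpha}\le r_{i,\alpha+1},\qquad r_{i,\alpha+m_i}=r_{i,\alpha}+P_i .$$
The sorted riggings of a rigged configuration extend uniquely to such an array. The *slides* $\sigma_j$ and the time evolutions act by
$$(\sigma_j\mathbf r)_{i,\alpha}=r_{i,\alpha+\delta_{ij}}+\langle i,j\rangle,\qquad (T^{(a)}_l\mathbf r)_{i,\alpha}=r_{i,\alpha}+h^{(a)}_l(i).$$
All these maps commute. The set $\mathcal J(\mu)$ of *angle variables* is the quotient of $\tilde{\mathcal J}(\mu)$ by the slides.

The *gaps* $r_{i,\alpha+1}-r_{i,\alpha}$ form an $m_i$-periodic sequence. Write its least period as $m_i/\gamma_i$. Then $\gamma_i$ divides both $m_i$ and $P_i$, and $\boldsymbol\gamma=(\gamma_i)$ is the *order of symmetry*. Let $\Lambda_{\gamma_i}(m_i,P_i)$ be the set of gap sequences with this least period. Put
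$$F_{ij}=\delta_{ij}P_i+\langle i,j\rangle m_j,\qquad F_{\boldsymbol\gamma}=F\,\mathrm{diag}(1/\gamma_j).$$
By (2.1) and (2.2), $\mathrm{diag}(m_i)F$ is positive definite, so $\det F>0$.

**Theorem 3.1** ([KT, Theorem 3.1]). *Assume (2.2), and suppose that a bijection $\mathcal P(\mu)\to\mathcal J(\mu)$ commutes with the time evolutions. Then every orbit with order of symmetry $\boldsymbol\gamma$ is a torus $\mathbb Z^g/F_{\boldsymbol\gamma}\mathbb Z^g$, and*
$$|\mathcal P(\mu)|=\sum_{\boldsymbol\gamma}\underbrace{\det F_{\boldsymbol\gamma}}_{\text{size of an orbit}}\ \underbrace{\prod_i\frac{|\Lambda_{\gamma_i}(m_i,P_i)|}{m_i/\gamma_i}}_{\text{number of orbits}}=\det F\,\prod_i\frac1{m_i}\binom{P_i+m_i-1}{m_i-1}.$$

The bijection is the linearization hypothesis of [KT, Conjectures 3.2 and 3.3]. Theorem 5.1 shows that it always exists.

*Proof.* We work in $\mathcal J(\mu)$. The vectors $h^{(a)}_l-h^{(a)}_{l-1}$ generate $\mathbb Z^g$. So two arrays are related by time evolutions exactly when they have the same gaps. The slide $\sigma_j$ rotates the $j$th gap sequence and fixes the others. Hence the orbits are the tuples of gap sequences up to rotation, and each orbit corresponds to $\prod_i m_i/\gamma_i$ tuples. This gives the number of orbits.

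The products of slides that fix the gaps of $\mathbf r$ are generated by the $\sigma_j^{m_j/\gamma_j}$. Such a generator translates $\mathbf r$ by the $j$th column of $F_{\boldsymbol\gamma}$. So the orbit is $\mathbb Z^g/F_{\boldsymbol\gamma}\mathbb Z^g$, of size
$$\det F_{\boldsymbol\gamma}=\frac{\det F}{\prod_i m_i}\,\prod_i\frac{m_i}{\gamma_i}.$$
Thus every tuple of gap sequences contributes $\det F/\prod_i m_i$ to the total. There are $\prod_i\binom{P_i+m_i-1}{m_i-1}$ tuples. ∎

## 4 Tropical Riemann theta from combinatorial Bethe ansatz

Condition (2.2) is not assumed in this section.

### 4.1 Tropical tau function

For a function $w$ on types that vanishes at length $0$, put
$$f_w(S)=\tfrac12\langle S,S\rangle+\sum_{s\in S}\bigl(r_s-w(s)\bigr),\qquad \tau_R(w)=-\min_{S\subseteq R}f_w(S).$$
The tau function of [KSY, KT] is
$$\tau_{k,d}=\tau_R(w_{k,d}),\qquad w_{k,d}=kh^{(1)}_1-h^{(d)}_\infty\qquad(1\le d\le n+1).$$
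For any array $y$ write $\Delta y_{k,a}=y_{k,a}-y_{k-1,a}-y_{k,a-1}+y_{k-1,a-1}$. The operator $\Delta$ kills any sum of a function of $k$ and a function of $a$. Brackets $[\,\cdot\,]$ denote $1$ for a true statement and $0$ for a false one.

**Theorem 4.1** ([KSY]). *If $R=\phi(b_1\cdots b_L)$, then $[b_k=a]=\Delta\tau_{k,a}$ for $1\le k\le L$ and $2\le a\le n+1$.*

The proof rests on the following lemma.

**Lemma 4.1** (Exchange lemma). *Let $R$ be a finite set of strings, $P=W-\langle R,\cdot\rangle$, and let $s\in R$ have type $(a,\ell)$. Suppose that*
$$r_t\le P(t)+[l_t\ge\ell]$$
*for all $t\in R$ of color $a$, with equality for $t=s$. Form $R'$ by replacing $s$ with the string $s'$ of type $(a,\ell-1)$ and rigging $P(a,\ell-1)$, which is empty if $\ell=1$. If $(W-w)(a,l)$ is concave and nondecreasing in $l\ge0$, then $\tau_{R'}(w)=\tau_R(w)$.*

*Proof.* Write $f=f_w$. The subsets of $R\setminus\{s\}$ are common to $R$ and $R'$. Fix such a subset $S$. It suffices to show that if $f(S\cup s)\ne f(S\cup s')$, then some common subset costs no more than either.

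Let $K=R\setminus(S\cup s)$ and
$$u(l)=(W-w)(a,l)-\langle K,(a,l)\rangle,\qquad \psi(l)=u(l)+l-2\min(l,\ell)+[l\ge\ell].$$
Adding to $S$ a string $t$ of type $(a,l)$ raises $f$ by
$$l+\langle S,t\rangle+r_t-w(t)=u(l)+l-2\min(l,\ell)+r_t-P(t).$$
This equals $\psi(\ell)$ for $t=s$ and $\psi(\ell-1)$ for $t=s'$. It is at most $\psi(l)$ for $t\in K$. Adding nothing costs $\psi(0)=0$. The function $\psi-u$ has slope $-1$ on $[0,\ell-1]$, slope $0$ on $[\ell-1,\ell]$, and slope $+1$ afterwards.

Among the color $a$ strings of $K$, let $l_-$ be the largest length below $\ell$, or $0$ if there is none. Let $l_+$ be the smallest length at least $\ell$, or $\infty$ if there is none. By (C), $u$ is concave on $[l_-,l_+]$. Consider the nonzero integer
$$\theta=\psi(\ell)-\psi(\ell-1)=u(\ell)-u(\ell-1).$$

If $\theta\ge1$, all slopes of $u$ on $[l_-,\ell]$ are at least $1$. Hence $\psi(l_-)\le\psi(\ell-1)<\psi(\ell)$. Add to $S$ a color $a$ string of $K$ of length $l_-$, or nothing if $l_-=0$.

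If $\theta\le-1$, then $l_+<\infty$ by (C), and all slopes of $u$ on $[\ell-1,l_+]$ are at most $-1$. Hence $\psi(l_+)\le\psi(\ell)<\psi(\ell-1)$. Add to $S$ a color $a$ string of $K$ of length $l_+$. ∎

*Proof of Theorem 4.1.* Let $R_k=\phi(b_1\cdots b_k)$. For $j>k$, every move in the step from $R_j$ to $R_{j-1}$ satisfies Lemma 4.1, because
$$W-w_{k,d}=(j-1-k)h^{(1)}_1+h^{(d)}_\infty .$$
Therefore $\tau_{k,d}=\tau_{R_k}(w_{k,d})$.

For $K\subseteq R_k$, with $P$ the vacancy number of $R_k$,
$$f_{w_{k,d}}(R_k\setminus K)-f_{w_{k,d}}(R_k)=\sum_{s\in K}\bigl(P(s)-r_s\bigr)+\tfrac12\langle K,K\rangle-h^{(d)}_\infty(K).$$
This is nonnegative. Indeed, (2.1) gives
$$\langle K,K\rangle\ge\sum_{j,a}|c_{a,j}-c_{a+1,j}|\ge2\sum_jc_{d,j}=2h^{(d)}_\infty(K).$$
So the full set is optimal, and
$$\tau_{k,a}-\tau_{k,a-1}=h^{(a-1)}_\infty(R_k)-h^{(a)}_\infty(R_k).$$
The right side is the number of letters $a$ in $b_1\cdots b_k$. ∎

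### 4.2 From tau function to theta function

Let $R$ have configuration $\mu$, and write $P_s=P_\mu(s)$. With indices running over the strings of $R$, put
$$B_{st}=\delta_{st}P_s+\langle s,t\rangle,\qquad \mathbf z_{k,d}=\bigl(r_s-\tfrac12P_s-w_{k,d}(s)\bigr)_s,$$
$$\Theta(\mathbf z)=-\min_{\mathbf y\in\mathbb Z^R}\bigl(\tfrac12\,\mathbf y\cdot B\mathbf y+\mathbf z\cdot\mathbf y\bigr).$$

**Theorem 4.2** ([KT, Theorem 4.2]). *For every rigged configuration $R=\phi(b_1\cdots b_L)$,*
$$[b_k=a]=\Delta\Theta(\mathbf z_{k,a})\qquad(1\le k\le L,\ 2\le a\le n+1).\tag{4.1}$$

*Proof.* Let $Q(\mathbf y)=\frac12\mathbf y\cdot B\mathbf y+\mathbf z_{k,d}\cdot\mathbf y$. The matrix $B$ is positive semidefinite. By (2.1), a vector in its kernel is supported on the types with $P_i=0$ and sums to zero on each of them. The riggings vanish on these types, so the kernel is orthogonal to $\mathbf z_{k,d}$. Thus $Q$ is bounded below. It takes integer values on $\mathbb Z^R$, so its minimum is attained.

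By Lemma 2.1, $\phi((b_1\cdots b_L)^{2N})$ consists of $2N$ copies of each $s\in R$, with riggings $r_s+jP_s$ for $0\le j<2N$. A subset containing $y_s$ copies of $s$ is cheapest when it uses the first $y_s$. Since $B\mathbf 1=Lh^{(1)}_1$, its cost for $w_{NL+k,d}$ is then
$$Q(\mathbf y)-N\,\mathbf 1\cdot B\mathbf y=Q(\mathbf y-N\mathbf 1)+N\,\mathbf z_{k,d}\cdot\mathbf 1-\tfrac12N^2\,\mathbf 1\cdot B\mathbf 1 .\tag{4.2}$$
For large $N$, the range of $\mathbf y-N\mathbf 1$ contains a minimizer of $Q$. The last two terms are killed by $\Delta$. Now apply Theorem 4.1 at position $NL+k$. ∎

## 5 Linearization of time evolution

Assume (2.2). For $\mathbf r\in\tilde{\mathcal J}(\mu)$, let $\Psi(\mathbf r)$ be the array on the right of (4.1), formed with the riggings $(r_{i,\alpha})_{1\le\alpha\le m_i}$. We identify a path with its array $[b_k=a]$.

A slide adds a column of $B$ to these riggings and permutes those of one type. Adding a column of $B$ to $\mathbf z$ changes $\Theta(\mathbf z)$ by an affine function of $\mathbf z$, which $\Delta$ kills. So $\Psi$ is defined on $\mathcal J(\mu)$.

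**Theorem 5.1.** *Under (2.2), $\Psi$ is a bijection from $\mathcal J(\mu)$ onto $\mathcal P(\mu)$ that commutes with all $T^{(a)}_l$. Every orbit in $\mathcal P(\mu)$ contains a highest path.*

Since $\Psi$ extends $\phi^{-1}$, its inverse is the map $\Phi$ of [KT]. This proves their Conjectures 2.1, 3.1, 3.2 and 3.3. It makes Theorem 3.1 unconditional, and it extends (4.1) to all of $\mathcal P(\mu)$, which is [KT, Theorem 4.3].

### 5.1 Known facts

We use the Yang–Baxter equation for the affine combinatorial $R$-matrix [KMN] and three results on the extended KKR map, in the conventions of [S2].

**(K1)** [KSS] The map $\phi$ extends to a bijection from the highest elements of any product $\bigotimes_kB^{a_k,l_k}$ to the rigged configurations for $W=\sum_kh^{(a_k)}_{l_k}$. Its inverse reads the factors from the right. A letter is read as in Section 2.3. A factor $B^{a,l}$ is read in $al$ rounds of the same kind, one for each entry. Each round starts at a prescribed color at most $a$, with a prescribed lower bound on the length, and changes $W$ in a prescribed way.

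**(K2)** [KSS, Lemma 8.5] Highest elements related by combinatorial $R$-matrices have the same rigged configuration.

**(K3)** [S2, Proposition 4.1] Let $u\in B^{a,l}$ have row $j$ filled with the letter $j$. For a highest word $q$, one has $E(u;q)=h^{(a)}_l(\phi(q))$.

The proof of Lemma 2.1 only removes the letters of $q$. So it applies to any highest $Y$ as in (K1).

A round changes the vacancy numbers by a bounded amount, so (K1) implies locality. For a fixed tensor product $\mathcal B$ there is a constant $c$ with the following property. Reading off $w\in\mathcal B$ alters boundedly many strings, all of corigging at most $c$ before and after. The result $w$ depends only on the types and coriggings of the strings of corigging at most $c$ in the colors visited.

The colors occurring in $\mu$ are $1,\dots,n'$ for some $n'\le n$, because $|\mu^{(a)}|$ counts letters greater than $a$. From (2.2) and (C), and directly for color $n'+1$,
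$$P_\mu(a,l)\ge1\qquad\text{for } a\le\min(n'+1,n),\ l\ge1.\tag{5.1}$$

### 5.2 Angle variable of a periodic word

Let $p$ be dominant with letters at most $n'+1$. Take $X=1^{n'D}2^{(n'-1)D}\cdots(n')^{D}$, with $D$ so large that $Xp^M$ is highest for all $M$. Put $R_M=\phi(Xp^M)$. Its strings have colors at most $n'$.

If $v\in B^{a,l}$ is periodic for $p$, then (K3) and Lemma A.1 give, for fixed $a$ and $l$,
$$h^{(a)}_l(R_M)=M\,E(v;p)+O(1).\tag{5.2}$$

Suppose now that
$$R_M\text{ has bounded lengths and configuration }M\mu+O(1).\tag{5.3}$$
Then the vacancy numbers after $k$ letters are $(k/L)P_\mu+O(1)$, and they tend to infinity by (5.1). Appending a letter alters only singular strings and creates only singular strings. So the strings with rigging below any given bound eventually stabilize, and $R_M$ has a limit $R_\infty$.

Theorem 4.1 holds for $R_\infty$ and the word $Xp^\infty$. Indeed, for fixed $k$ only finitely many terms $r_s-w_{k,d}(s)$ are negative, so strings of large rigging occur in no minimizer.

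We say that $p$ *has angle* $\mathbf r$ if (5.3) holds and
$$R_\infty=\nu\sqcup\{\text{strings of type }i\text{ and rigging }\rho_{i,\alpha}:\ 1\le i\le g,\ \alpha\ge1\},$$
where $\nu$ is finite, $\rho\in\tilde{\mathcal J}(\mu)$, and
$$r_{i,\alpha}=\rho_{i,\alpha}+\langle\nu,i\rangle-|X|\,h^{(1)}_1(i).$$
The second part of $R_\infty$ is the *tail*.

**Lemma 5.1.** *If $p$ has angle $\mathbf r$, then the class of $\mathbf r$ in $\mathcal J(\mu)$ is determined by $X$ and $p$, and $p=\Psi(\mathbf r)$.*

*Proof.* Moving the first string of type $j$ from the tail into $\nu$ replaces $\mathbf r$ by $\sigma_j\mathbf r$. Any two decompositions coincide after finitely many such moves. This proves the first claim.

Let $w=w_{|X|+NL+k,d}$ with $0\le k\le L$. Let $S_N$ consist of $\nu$ and the first $N$ periods of the tail. Then $w-\langle S_N,\cdot\rangle=NP_\mu+O(1)$. Expanding around $S_N$ and dropping the nonnegative quadratic term gives
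$$f_w(S)-f_w(S_N)\ge\sum_{t\in S\triangle S_N}\pm\bigl(r_t-w(t)+\langle S_N,t\rangle\bigr),$$
with the minus sign for $t\in S_N$.

A tail string in period $j$ contributes $|j-N|P_\mu(t)+O(1)$. So the total contribution of the tail is bounded below, uniformly in $N$. A string of $\nu$ contributes $NP_\mu(t)+O(1)$. Hence for large $N$ every minimizer contains $\nu$.

For $S$ in the tail, $f_w(\nu\sqcup S)-f_w(\nu)$ is the cost of $S$ for $w_{NL+k,d}$ with the riggings $\mathbf r$. The term $f_w(\nu)$ is killed by $\Delta$. So (4.2) gives $p=\Psi(\mathbf r)$. ∎

### 5.3 Orbits of highest paths

Let $q$ be highest with configuration $\mu$ and riggings $\mathbf r$. Let $\mathcal B$ be a possibly empty tensor product of crystals $B^{a,l}$ with $a\le n'$. Write $h_{\mathcal B}$ for the sum of the corresponding $h^{(a)}_l$.

**Lemma 5.2.** *The path $q$ has exactly one periodic carrier $w\in\mathcal B$. Its letters are at most $n'+1$.*

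*Proof.* Take any $w_0\in\mathcal B$ and a word $Y$ such that $Y\otimes w_0$ is highest. Write $w_0\otimes q^M\simeq q_M\otimes w_M$. By (K2), $w_M$ is read off from $\phi(Y\otimes w_0\otimes q^M)$.

By Lemma 2.1, the strings coming from $Y\otimes w_0$ have coriggings at least $MP_\mu$. The others have coriggings $P_s-r_s+jP_s$ with $0\le j<M$. Let $M>c$. By (5.1), the strings of color at most $n'+1$ and corigging at most $c$ have types and coriggings independent of $w_0$ and $M$. None of them has color $n'+1$.

So no round passes color $n'+1$, and $w_M$ is independent of $w_0$ and $M$. Thus an iterate of the map $w_0\mapsto w_1$ is constant, and its value is the unique fixed point. ∎

Define $T_{\mathcal B}q$ by $w\otimes q\simeq T_{\mathcal B}q\otimes w$. Let $\mathcal Q(\mu)$ be the set of all paths obtained in this way.

**Lemma 5.3.** *The set $\mathcal Q(\mu)$ is contained in $\mathcal P(\mu)$. The map $\Psi$ is a bijection $\mathcal J(\mu)\to\mathcal Q(\mu)$ commuting with all $T^{(a)}_l$.*

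*Proof.* Let $p=T_{\mathcal B}q$. It has the same letters as $q$, so it is dominant. Take $X$ so large that $X\otimes w$ is highest, and put $\nu=\phi(X\otimes w)$. The colors in $\nu$ are at most $n'$, since all letters are at most $n'+1$.

By (K2), $\phi(Xp^M\otimes w)=\phi(X\otimes w\otimes q^M)$. By Lemma 2.1, this is $\nu$ together with $M$ periods of the tail
$$\rho=\mathbf r+|X|h^{(1)}_1+h_{\mathcal B}-\langle\nu,\cdot\rangle .$$
Reading off $w$ alters boundedly many strings, whose riggings tend to infinity with $M$. Hence $p$ has angle $\mathbf r+h_{\mathcal B}$, and Lemma 5.1 gives
$$T_{\mathcal B}q=\Psi(\mathbf r+h_{\mathcal B}).\tag{5.4}$$

Every array in $\tilde{\mathcal J}(\mu)$ is a translate of one with all $r_{i,1}=0$, and such an array comes from a rigged configuration. By Section 3, $\mathcal J(\mu)$ is finite and the $h^{(a)}_l$ generate all translations. So every class has the form $\mathbf r+h_{\mathcal B}$, and $\Psi$ maps $\mathcal J(\mu)$ onto $\mathcal Q(\mu)$. If two such representations give the same $p$, apply the first claim of Lemma 5.1 with a common $X$. This proves injectivity.

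Now let $a\le n'$. An element $v\otimes w'\in B^{a,l}\otimes\mathcal B$ is periodic for $q$ exactly when $w'=w$ and $v$ is periodic for $p$. By Lemma 5.2, $p$ has exactly one periodic carrier in $B^{a,l}$, and $T^{(a)}_lp=T_{B^{a,l}\otimes\mathcal B}\,q$. By (5.4), $\Psi$ commutes with $T^{(a)}_l$.

For $a>n'$, the evolution $T^{(a)}_l$ is trivial on $\mathcal J(\mu)$. By Lemma A.2, it is defined and trivial on $p$. So $p$ is evolvable, and (5.2) and (5.3) give $E^{(a)}_l(p)=h^{(a)}_l(\mu)$. ∎

### 5.4 Surjectivity

*Proof of Theorem 5.1.* By Lemma 5.3, it remains to show that each $p\in\mathcal P(\mu)$ lies in $\mathcal Q(\mu)$.

*Step 1: (5.3) holds.* By Lemma A.3, $p$ has at most $|\mu^{(a)}|$ letters greater than $a$. So its letters are at most $n'+1$, and
$$h^{(a)}_\infty(R_M)\le M|\mu^{(a)}|+O(1).$$
Fix $l_0\ge1$ at least as large as all lengths in $\mu$. By (5.2), $h^{(a)}_{l_0}(R_M)=M|\mu^{(a)}|+O(1)$. Subtracting shows that the lengths in $R_M$ are bounded. The number of strings of type $(a,l)$ is the value of $2h^{(a)}_l-h^{(a)}_{l-1}-h^{(a)}_{l+1}$. So (5.2) gives (5.3).

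*Step 2: some power $p^K$ lies in $\mathcal Q(K\mu)$.* Build $R_\infty$ letter by letter. The vacancy numbers are $(k/L)P_\mu+O(1)$, so they never fall more than some constant $c'$ below an earlier value. A string of corigging greater than $c'$ is therefore never altered again.

A string made at time $k_0$ has corigging $(k-k_0)P_\mu/L+O(1)$ at time $k$. So only boundedly many strings have corigging at most $c'$. Their types and coriggings, together with the remaining letters, determine all later moves. By the pigeonhole principle, the moves eventually repeat with some period $KL$.

By (5.3), each period raises the vacancy numbers by $KP_\mu$ and leaves permanent strings whose types form $K\mu$. So $p^K$ has an angle in $\tilde{\mathcal J}(K\mu)$, where $L$ is replaced by $KL$. Condition (2.2) holds for $K\mu$. Lemmas 5.1 and 5.3 now give $p^K\in\mathcal Q(K\mu)$.

*Step 3: descent to $p$.* Write $p^K=T_{\mathcal B}q$, with $q$ highest of configuration $K\mu$. By Lemma 5.3, $T_{\mathcal B}$ is a product of time evolutions, so it is a bijection of $\mathcal Q(K\mu)$ commuting with the cyclic shift $T^{(1)}_1$. The shift by $L$ fixes $p^K$, hence also $q$.

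Thus $q=q_0^K$. The prefix $q_0$ is highest, and it has configuration $\mu$ by Lemma 2.1. Its periodic carrier in $\mathcal B$ is also periodic for $q$. Uniqueness in Lemma 5.2 gives $p=T_{\mathcal B}q_0$. ∎

## A Three lemmas on carriers

**Lemma A.1.** *For $v,\tilde v\in B^{a,l}$, the difference $E(v;p)-E(\tilde v;p)$ is bounded independently of the word $p$ and its length.*

*Proof.* The $R$-matrix is bijective, so there are $v_0,v_0',p_0$ with $v_0\otimes p_0\simeq p\otimes v_0'$. Let $v\otimes p\simeq p'\otimes v'$. On $B^{a,l}\otimes B^{a,l}$ the $R$-matrix is the identity. Writing $H$ also for the energy on this product, the affine Yang–Baxter equation gives
$$H(v\otimes v_0)+E(v_0;p_0)=E(v;p)+H(v'\otimes v_0').$$
The function $H$ is bounded, and $E(v_0;p_0)$ does not depend on $v$. ∎

**Lemma A.2.** *If all letters of $p$ are at most $a$, then $T^{(a)}_l(p)$ is defined and equals $p$.*

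*Proof.* The carrier $u$ of (K3) satisfies $u\otimes c\simeq c\otimes u$ with $H=0$ for $c\le a$, so it is periodic. For any periodic $v$, Lemma A.1 applied to $p^M$ shows that $M\,E(v;p)$ is bounded. So all local energies vanish.

When $H=0$, the new carrier is the first $l$ columns of $c\to v$, and it is entrywise at most $v$. A periodic carrier therefore never changes, and the output is $p$. ∎

**Lemma A.3.** *If $p$ is dominant, $l>nL$, and $v\in B^{a,l}$ is periodic, then $E(v;p)$ is at least the number of letters of $p$ greater than $a$.*

*Proof.* Consider one step, with incoming letter $c$. If $H=0$, column insertion passes a weakly increasing letter through all the columns. It alters a column only when this letter increases.

If $H=1$, then $y_{a+1}=c$ is placed below the first column, and reverse row bumping follows. For $i=a,\dots,1$, the letter $y_{i+1}$ replaces the rightmost entry $y_i<y_{i+1}$ of row $i$. This happens in a column $j_i$, and $j_a\le\dots\le j_1$.

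In both cases at most $n$ columns change. Since $l>nL$, some column $j$ is never altered. Let $I=\{I_1<\dots<I_a\}$ be its entries.

At each step, the part of the carrier to the left of column $j$ receives $c$ and gives up one letter $y$, possibly $c$ itself. If $H=0$, then $y$ passes through column $j$ without altering it, so $y\in I$. If $H=1$, then $y=y_i$, where $i$ is least with $j_i<j$, or $i=a+1$ if there is no such index. Omitting undefined terms,
$$I_{i-1}\le y_{i-1}<y_i<y_{i+1}\le I_i,$$
so $y\notin I$.

Over a period, the left part gives up the same letters as it receives. Hence $E(v;p)$ is the number of letters of $p$ outside $I$. By dominance, this number is smallest for $I=\{1,\dots,a\}$. ∎
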